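\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\Smf}{\mathsf{Smf}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\del}{\partial}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spwf}{Spwf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\MF}{mf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
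\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem*{ex*}{Example}
\newtheorem{Nr}[equation]{}
\numberwithin{equation}{section}

\title[The relative Chern character and Stokes' formula]
{The relative Chern character, the rigid syntomic regulator, and Stokes' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tamme's theorem that, on the relative K-theory of a
smooth, separated scheme over a $p$-adic ring of integers, the rigid syntomic
regulator is given by the relative Chern character. To a relative K-class we
attach a polynomial matrix and an overconvergent null-homotopy of it. Both maps
are computed by pulling back cochains on $\GL_r$ along these two matrices, and
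the results agree by Stokes' formula.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An invertible matrix over a Banach algebra, together with a path joining it to
the identity, has a logarithmic determinant, obtained by integrating
$\operatorname{tr}(g^{-1}dg)$ along the path \cite{HS}. This is the degree one
case of Karoubi's relative Chern character \cite{Kar87}, which is defined on the
homotopy fibre of the map from algebraic to topological K-theory. Tamme
constructed versions of this character for smooth schemes. He compared them with
Beilinson's regulator over the complex numbers \cite{TammeBeil}, and with the
rigid syntomic regulator of Gros \cite{Gros} and Besser \cite{Besser} over a
$p$-adic base \cite{Tamme}.

This paper gives a simpler proof of the second comparison. Let $R$ be a complete
discrete valuation ring of mixed characteristic $(0,p)$, with fraction field $K$
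and perfect residue field $k$.

\begin{thm*}[Tamme]
For every smooth, separated $R$-scheme $X$ of finite type, every $i\geq1$ and
every $n$, the following square is commutative:
\[
\xymatrix{
K_i^{\rel}(X)\ar[r]\ar[d]_{\ch^{\rel}_{n,i}} & K_i(X)\ar[d]^{\ch^{\syn}_{n,i}}\\
H^{2n-i}_{\rel}(X,n)\ar[r] & H^{2n-i}_{\syn}(X,n).
}
\]
\end{thm*}

All groups and maps are those of \cite{Tamme}, and we recall them below. As in
that paper, the theorem implies that the Bloch-Kato exponential carries the
relative Chern character to the \'etale regulator when $X$ is projective and $k$
is finite (Corollary \ref{cor:BK}).

The idea is to treat every degree like degree one. For affine $X$, a class
$\xi\in K_i^{\rel}(X)$ gives an invertible matrix $h$ on $X\times\Delta^{i-1}$
and an overconvergent invertible matrix $g$ on $X\times\Delta^i$ which equals $h$
on one face and $1$ on the others. The universal de Rham Chern character has a
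component $\tau$ on $\GL_r$, and its syntomic lift provides a primitive $u$ of
$\tau$ in an enlargement of the overconvergent de Rham complex. We show that
\[
\ch^{\rel}_{n,i}(\xi)=[(h^\sharp\tau,\,-g^\sharp\tau)],\qquad
\ch^{\syn}_{n,i}(\xi)=[(h^\sharp\tau,\,h^\sharp u)],
\]
where $\sharp$ is pullback, corrected by a base point term and a sign. The
difference is the coboundary of $\pm(0,g^\sharp u)$, and this proves the theorem.

The proof in \cite{Tamme}, the only earlier one known to us, proceeds through
universal classes. It develops a formalism of regulator data with two naturality
lemmas, and it introduces an intermediate K-group $K_i(X,X_k)$ and two
intermediate Chern characters. The square is then cut into three diagrams, the
last of which commutes by a uniqueness statement for universal classes in a mixed
cone. None of these steps occurs below, and we obtain in addition a closed
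formula for $\ch^{\rel}_{n,i}$. What the two proofs share is the material needed
to state the theorem, chiefly the functorial complexes of \cite{Besser,CCM} and
Besser's universal syntomic class. The comparison of $\ch^{\rel}_{n,i}$ with
Karoubi's Chern-Weil construction \cite[\S6]{Tamme} is a separate result. Neither
proof uses it, and we do not revisit it.

The ingredients have precedents. Describing K-classes by polynomial matrices goes
back to Karoubi and Villamayor \cite{KV}, and $\tau$ is the classical suspension
of the Chern character. For the degree one formula over Banach algebras see
\cite{HS}, \cite[\S4]{HKS} and \cite[\S4]{DT}. Evaluating a regulator on a
topologically trivial class by a homotopy formula is familiar from differential
cohomology, see for instance \cite[\S2.6]{Bunke}. Our description of the relative
complex as a subcomplex of the syntomic one is a cochain level form of the
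interpretation of relative cohomology by D\'eglise and Mazzari \cite{DM}.

Section \ref{sec:K} recalls relative K-theory and produces the two matrices
(Lemma \ref{lem:matrices}). Section \ref{sec:complexes} collects the complexes we
use. The formula for the relative Chern character is Proposition
\ref{prop:formula} in Section \ref{sec:rel}, and the theorem is proved in Section
\ref{sec:comparison}.

\subsection*{Notation}
We write $\Sm_R$ for the category of smooth, separated $R$-schemes of finite
type. The weak completion of an $R$-algebra $A$ is $A^\dag$ \cite{MW}, and that
of $Y\in\Sm_R$ is $\widehat Y$. The $\widehat Y$ span a full subcategory $\Smf_R$
of the category of weak formal $R$-schemes \cite{Mer}. A morphism and its weak
completion are denoted by the same letter.

The mapping fibre $\MF(f\colon C\to C')$ of a map of complexes is
$C^\nu\oplus C'^{\,\nu-1}$ in degree $\nu$, with $d(a,b)=(da,fa-db)$. Simplicial
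and cosimplicial complexes are totalized with direct sums. In (co)simplicial
degree $q$ the total differential $\bd$ is the alternating sum of the (co)faces
plus $(-1)^qd$.

Let $G=\GL_{r,R}$. The simplicial schemes $E_m=G^{m+1}$ and $B_m=G^m$ are the
usual ones. The face $\del_j$ of $E_\bu$ omits $x_j$, and
$\rho\colon E_\bu\to B_\bu$ is given by
\[
\rho(x_0,\dots,x_m)=(x_0x_1^{-1},\dots,x_{m-1}x_m^{-1}).
\]
Any constant map to $G$ with value the unit matrix is denoted by $1$. We fix
$n\geq1$, since for $n\leq0$ the lower row in the theorem is zero for degree
reasons.

\section{Preliminaries on K-theory}\label{sec:K}

\begin{Nr}[Affine schemes]\label{nr:affine}
Let $X=\Spec(A)\in\Sm_R$. Put
$A[\Delta^q]=A[t_0,\dots,t_q]/(\sum t_j-1)$ and $X^q=\Spec(A[\Delta^q])$. We have
simplicial groups $P\to Q$ with
\[
P_q=\GL_r(A[\Delta^q])=G(X^q),\qquad
Q_q=\GL_r(A[\Delta^q]^\dag)=\widehat G(\widehat{X^q}),
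\]
and a bisimplicial set
\[
S_{m,q}=B_mP_q\times_{B_mQ_q}E_mQ_q ,
\]
with base point $*$ given by unit matrices. For $i\geq1$ one has
\[
K_i(X)=\varinjlim_r\pi_i(\diag B_\bu P),\qquad
K_i^{\rel}(X):=\varinjlim_r\pi_i(\diag S).
\]
The first equality holds because the K-groups of Quillen and of
Karoubi-Villamayor agree for regular rings \cite[3.14]{Gersten}. The projection
$S\to B_\bu P$ induces $K_i^{\rel}(X)\to K_i(X)$.
\end{Nr}

\begin{Nr}[General schemes]
For arbitrary $X\in\Sm_R$ one evaluates $\varinjlim_r\diag S$ on the \v Cech
nerve of a finite affine covering, takes $\pi_i$ of the homotopy limit, and
passes to the colimit over all such coverings. This defines a functor
$K_i^{\rel}$ with a natural map to $K_i$.

On affine schemes one recovers \ref{nr:affine}. Indeed, the maximal ideal
$\mathfrak m$ of $R$ maps to the Jacobson radical of $A[\Delta^q]^\dag$
\cite[\S1]{MW}, so $Q\to\GL_r(A_k[\Delta^\bu])$ is onto with kernel
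$1+\mathfrak m M_r(A[\Delta^\bu]^\dag)$. As a simplicial set this kernel is a
module over $R[\Delta^\bu]$. It is contractible because $\pi_0R[\Delta^\bu]=0$.
Hence $\diag S$ is the homotopy fibre of
$B\GL_r(A[\Delta^\bu])\to B\GL_r(A_k[\Delta^\bu])$. Now apply Zariski descent for
the K-theory of the regular schemes $X$ and $X_k$ \cite{BG} and the five lemma.
\end{Nr}

For a pointed bisimplicial set $T$, the Hurewicz map followed by the
Eilenberg-Zilber isomorphism is a homomorphism
\begin{equation}\label{eq:hur}
\pi_i(\diag T)\to H_i(\Tot\Z T).
\end{equation}
Here $\Tot\Z T$ has the differential
$\del=\del^{\mathrm{hor}}+(-1)^m\del^{\mathrm{vert}}$ on $\Z T_{m,q}$. Both Chern
characters factor through \eqref{eq:hur}. The next lemma shows that only the
columns $m=0,1$ matter. Let $s\colon G\to E_1$ be the section $x\mapsto(x,1)$ of
$\rho$.

\begin{lemma}\label{lem:matrices}
Let $X$ be affine, $i\geq 1$ and $\xi\in\pi_i(\diag S)$. There are matrices
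$g\in Q_i=S_{0,i}$ and $h\in P_{i-1}$ satisfying
\begin{equation}\label{eq:faces}
\del_0g=h,\qquad \del_1g=\dots=\del_ig=1\qquad\text{in }Q_{i-1},
\end{equation}
such that the image of $\xi$ under \eqref{eq:hur} is the class of the cycle
\[
z=(g-*)+\bigl((h,s(h))-*\bigr)\in\Z S_{0,i}\oplus\Z S_{1,i-1}.
\]
\end{lemma}

\begin{proof}
The map $(y,x)\mapsto(\rho(y),yx^{-1})$ identifies $\diag S$ with the quotient of
the simplicial group $\diag E_\bu P\times Q$ by the diagonal subgroup $P$. Such a
coset space is a Kan complex \cite[\S\S7, 17, 18]{May}. So $\xi$ is represented
by a simplex $\sigma\in S_{i,i}$ all of whose faces in $\diag S$ are $*$. For
nonempty $I,J\subseteq\{0,\dots,i\}$, let $\sigma_{I,J}$ be the face of $\sigma$
with horizontal vertices $I$ and vertical vertices $J$. Then
\begin{equation}\label{eq:trivial}
\sigma_{I,J}=*\quad\text{whenever }I\cup J\neq\{0,\dots,i\}.
\end{equation}
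The Hurewicz cycle of $\xi$ is $\sigma-*$. The Alexander-Whitney map, which
induces the Eilenberg-Zilber isomorphism \cite[8.5.4]{Weibel}, sends it to
\[
\sum_{m=0}^i(\sigma_m-*),\qquad \sigma_m=\sigma_{\{0,\dots,m\},\{m,\dots,i\}}.
\]
For $m\geq2$ the simplex $\sigma_m$ is determined by its horizontal edges
$\sigma_{\{j,m\},\{m,\dots,i\}}$ with $j<m$. Each of these omits $0$ or $1$, so
$\sigma_m=*$ by \eqref{eq:trivial}.

Put $g=\sigma_0$ and write $\sigma_1=(h,(x_0,x_1))$, so that $x_0x_1^{-1}=h$ and
$x_0=\del_0g$. By \eqref{eq:trivial} we have $x_1=1$, and $\del_jg=1$ for
$j\geq1$. Thus $\del_0g=h$ and $\sigma_1=(h,s(h))$.
\end{proof}

\section{Preliminaries on functorial complexes}\label{sec:complexes}

\begin{Nr}\label{nr:complexes}
The cohomology groups in the theorem are defined by means of complexes and
natural maps
\[
\cF(Y)\xrightarrow{\ \alpha\ }\cD(\widehat Y),\qquad
\cD(\sY)\xleftarrow{\ \beta\ }\widetilde{\cD}(\sY)\xrightarrow{\ \gamma\ }\Phi(\sY),
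\]
which are strictly contravariant in $Y\in\Sm_R$ and in $\sY\in\Smf_R$. They are
due to Besser \cite[\S\S4, 5]{Besser} and Chiarellotto, Ciccioni and Mazzari
\cite[\S\S3, 4]{CCM}. We take them in the dagger space form of
\cite[\S\S3, 5]{Tamme}:
\begin{enumerate}
\item $\cF(Y)=F^nR\Gamma_{\dR}(Y_K/K)$ is the colimit, over good
compactifications of $Y_K$, of the global sections of a Godement resolution of
the logarithmic forms of degree $\geq n$. It computes $F^nH^*_{\dR}(Y_K/K)$.
\item $\cD(\sY)=R\Gamma_{\dR}(\sY_K/K)$ is the complex of global sections of the
Godement resolution of the de Rham complex of the dagger space $\sY_K$. It
computes $H^*_{\rig}(\sY_k/K)$ \cite[\S5]{GK}. The map $\alpha$ is restriction of
forms.
\item $\widetilde{\cD}(\sY)=\widetilde{R\Gamma}_{\rig}(\sY_k/K)_{\sY}$ has
natural quasi-isomorphisms $\beta$ to $\cD(\sY)$ and $\beta'$ to Besser's rigid
complex $R\Gamma_{\rig}(\sY_k/K)$.
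\item Let $K_0=W(k)[1/p]$ and let $\phi$ be the Frobenius. Then $\Phi(\sY)$ is
the cone of
\[
(1-p^{-n}\phi,\ \mathrm{can})\colon R\Gamma_{\rig}(\sY_k/K_0)\to
R\Gamma_{\rig}(\sY_k/K_0)\oplus R\Gamma_{\rig}(\sY_k/K),
\]
and $\gamma$ is $\beta'$ followed by the inclusion of the last summand.
\end{enumerate}
\end{Nr}

The comparison will use only the functoriality of these complexes. Their homotopy
invariance is needed to define the Chern characters.

\begin{lemma}\label{lem:homotopy}
Let $C$ be one of the functors above, viewed on $\Sm_R$, or an iterated cone or
mapping fibre of natural maps between them. If $W\to X$ is a torsor under a
vector bundle, then $C(X)\to C(W)$ is a quasi-isomorphism. For affine $X$, so is
the inclusion $C(X)\to\Tot C(X^\bu)$.
\end{lemma}

\begin{proof}
De Rham and rigid cohomology of smooth varieties have Mayer-Vietoris sequences
and are $\mathbf A^1$-invariant, the latter by the K\"unneth formula (see
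\cite{Berthelot} for the rigid case). So $W\to X$ induces isomorphisms on both.
The same holds for $F^nH^*_{\dR}$, since pullback is strict for the Hodge
filtration \cite[2.3.5, 3.2.5]{Deligne}. This gives the first claim. In
particular, the map from the constant simplicial complex $C(X)$ to $C(X^\bu)$ is
a quasi-isomorphism in each simplicial degree, hence on direct sum total
complexes.
\end{proof}

\section{The relative Chern character}\label{sec:rel}

The relative cohomology $H^*_{\rel}(Y,n)$ of $Y\in\Sm_R$ is the cohomology of
\[
R\Gamma_{\rel}(Y,n)=\MF\bigl(\cF(Y)\xrightarrow{\alpha}\cD(\widehat Y)\bigr).
\]
We recall the definition of $\ch^{\rel}_{n,i}$ from \cite[\S4]{Tamme} and then
compute it.

\begin{Nr}[The universal class]\label{nr:universal}
Let $\omega=(\omega_m)_m\in\Tot\cF(B_\bu)$ be any cocycle representing the degree
$2n$ component $\ch_n^{\dR}$ of the universal de Rham Chern character. Consider
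the cosimplicial complex
\[
M_m=\MF\bigl(\cF(B_m)\xrightarrow{\rho^*\alpha}\cD(\widehat E_m)\bigr).
\]
Since $E_\bu$ has an extra degeneracy, $\Tot\cD(\widehat E_\bu)$ is
quasi-isomorphic to $\cD(\Spwf R)$. So the kernel of the surjection
$\Tot M\to\Tot\cF(B_\bu)$ has cohomology only in degree $1$. Hence $\omega$ lifts
to a cocycle $c^{\rel}=(\omega_m,\eta_m)_m$ of $\Tot M$, and the class of
$c^{\rel}$ is independent of all choices.
\end{Nr}

\begin{Nr}[Evaluation]\label{nr:pairing}
Let $X$ be affine. An element $x\in S_{m,q}$ is a compatible pair of maps
$X^q\to B_m$ and $\widehat{X^q}\to\widehat E_m$, so it induces
$x^*\colon M_m\to R\Gamma_{\rel}(X^q,n)$. For $c=(c_m)_m\in\Tot M$ put
\[
\langle x,c\rangle=\epsilon_q\,x^*c_m\in\Tot R\Gamma_{\rel}(X^\bu,n),
\qquad\epsilon_q=(-1)^{q(q-1)/2}.
\]
From $\epsilon_q=(-1)^{q-1}\epsilon_{q-1}$ one gets
$\bd\langle x,c\rangle=(-1)^{m+q}(\langle x,\bd c\rangle-\langle\del x,c\rangle)$.
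Thus the pairing passes to homology and cohomology.
\end{Nr}

\begin{dfn}\label{dfn:rel}
Let $X$ be affine, $\xi\in\pi_i(\diag S)$, and let $z$ be a cycle representing
the image of $\xi$ under \eqref{eq:hur}. The \emph{relative Chern character} of
$\xi$ is
\[
\ch^{\rel}_{n,i}(\xi)=[\langle z,c^{\rel}\rangle]\in
H^{2n-i}\bigl(\Tot R\Gamma_{\rel}(X^\bu,n)\bigr)\cong H^{2n-i}_{\rel}(X,n).
\]
The universal classes are compatible as $r$ grows, so this defines a map on
$K_i^{\rel}(X)$. A general $X\in\Sm_R$ has a torsor $f\colon W\to X$ under a
vector bundle with $W$ affine \cite[4.4]{WeibelKH}. The relative Chern character
of $X$ is $(f^*)^{-1}\circ\ch^{\rel}_{n,i}\circ f^*$. It is defined by Lemma
\ref{lem:homotopy}, and two torsors give the same map as their fibre product.
\end{dfn}

For a matrix $x$ in $P_q$ or $Q_q$ we put
\[
x^\sharp=\epsilon_q\,(x^*-1^*).
\]
This operator takes cochains on $G$ to cochains on $X^q$ if $x\in P_q$, and
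cochains on $\widehat G$ to cochains on $\widehat{X^q}$ in both cases. In what
follows, terms with $h^\sharp$ lie in simplicial degree $i-1$ and terms with
$g^\sharp$ in simplicial degree $i$.

\begin{lemma}[Stokes' formula]\label{lem:stokes}
Let $\cE$ be a contravariant functor from $\Smf_R$ to complexes, and let $C(Y)$
be the mapping fibre of a natural map $\cF(Y)\to\cE(\widehat Y)$. If $g$ and $h$
satisfy \eqref{eq:faces}, then for every $v\in\cE(\widehat G)$
\[
(0,\ h^\sharp v+g^\sharp dv)=(-1)^{i-1}\,\bd(0,g^\sharp v)
\qquad\text{in }\Tot C(X^\bu).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:faces}, the alternating sum of the faces of $g^\sharp v$ is
$\epsilon_i(h^*-1^*)v=(-1)^{i-1}h^\sharp v$. The other term of
$\bd(0,g^\sharp v)$ is $(-1)^id(0,g^\sharp v)=(-1)^{i-1}(0,g^\sharp dv)$.
\end{proof}

\begin{prop}\label{prop:formula}
Let $\xi,g,h$ be as in Lemma \ref{lem:matrices}. Let $\omega$ be any cocycle
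representing $\ch_n^{\dR}$, and let $\tau=\omega_1\in\cF(G)$. Then
\[
\ch^{\rel}_{n,i}(\xi)=[(h^\sharp\tau,\ -g^\sharp\alpha\tau)].
\]
\end{prop}

\begin{proof}
Lift $\omega$ to $c^{\rel}=(\omega_m,\eta_m)_m$ and put
$w=s^*\eta_1\in\cD(\widehat G)$. For the cycle $z$ of Lemma \ref{lem:matrices} we
have
\[
\langle z,c^{\rel}\rangle=(h^\sharp\tau,\ h^\sharp w+g^\sharp\eta_0).
\]
Here $\omega_0$ does not contribute, because $B_0=\Spec(R)$. The cocycle
condition on $\widehat E_1$ reads
$\del_0^*\eta_0-\del_1^*\eta_0=\rho^*\alpha\tau-d\eta_1$. We pull it back along
$s$. Since $\del_0s=1$ and $\del_1s=\rho s=\id$, we get
\[
dw=\alpha\tau+\eta_0-1^*\eta_0 .
\]
As $g^\sharp1^*=0$, it follows that
\[
\langle z,c^{\rel}\rangle
=(h^\sharp\tau,\ -g^\sharp\alpha\tau)+(0,\ h^\sharp w+g^\sharp dw).
\]
The last term is a coboundary by Lemma \ref{lem:stokes} with $\cE=\cD$.
\end{proof}

\begin{ex*}
Let $r=n=i=1$, with the sign convention $\tau=d\log$. For a unit
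$h\in1+\mathfrak mA$ put $g=t_0+t_1h$. The loop $(h,(g,h^{-1}g))\in S_{1,1}$
gives the matrices $g$ and $h$ in Lemma \ref{lem:matrices}. Its relative Chern
character is therefore the class of $(d\log h,-d\log g)$. Adding $\bd(0,\log g)$
turns this cocycle into $(d\log h,\log h)$.
\end{ex*}

\section{Comparison with the rigid syntomic regulator}\label{sec:comparison}

\subsection{Rigid syntomic cohomology}

\begin{Nr}\label{nr:syn}
In \cite[\S5.2]{Tamme} the syntomic complex of $Y\in\Sm_R$ is built in two steps:
\[
\widetilde{\cF}(Y)=\MF\bigl(\cF(Y)\oplus\widetilde{\cD}(\widehat Y)
\xrightarrow{\alpha-\beta}\cD(\widehat Y)\bigr),\qquad
R\Gamma_{\syn}(Y,n)=\MF\bigl(\widetilde{\cF}(Y)
\xrightarrow{-\gamma}\Phi(\widehat Y)\bigr),
\]
where $\gamma$ acts through the component $\widetilde{\cD}$. A cochain of degree
$\nu$ is thus a quadruple in
$\cF^\nu\oplus\widetilde{\cD}^\nu\oplus\cD^{\nu-1}\oplus\Phi^{\nu-1}$, and
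\[
d(\theta,a,b,e)=(d\theta,\ da,\ \alpha\theta-\beta a-db,\ -\gamma a-de).
\]
We group the last three components together. Define a functor $\Psi$ on $\Smf_R$
by
\[
\Psi^{\nu-1}=\widetilde{\cD}^\nu\oplus\cD^{\nu-1}\oplus\Phi^{\nu-1},\qquad
d(a,b,e)=(-da,\ \beta a+db,\ \gamma a+de).
\]
It contains $\cD$ as a subcomplex, and the formula for $d$ shows that
\begin{equation}\label{eq:inclusion}
R\Gamma_{\rel}(Y,n)=\MF\bigl(\cF(Y)\xrightarrow{\alpha}\cD(\widehat Y)\bigr)
\ \subseteq\
\MF\bigl(\cF(Y)\xrightarrow{\alpha}\Psi(\widehat Y)\bigr)=R\Gamma_{\syn}(Y,n).
\end{equation}
\end{Nr}

\begin{rem}
This inclusion induces the map $H^*_{\rel}(Y,n)\to H^*_{\syn}(Y,n)$ of
\cite[\S5.3]{Tamme}. That map is defined by the zigzag
\[
R\Gamma_{\rel}(Y,n)\xleftarrow{\ \simeq\ }
\MF\bigl(\widetilde{\cF}(Y)\to\widetilde{\cD}(\widehat Y)\bigr)
\longrightarrow R\Gamma_{\syn}(Y,n),
\]
whose arrows send $(\theta,a,b,a')$ to $(\theta,b+\beta a')$ and to
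$(\theta,a,b,-\gamma a')$. The chain map $(\theta,b)\mapsto(\theta,0,b,0)$ is a
section of the left arrow, and its composite with the right arrow is
\eqref{eq:inclusion}.
\end{rem}

\begin{dfn}
By \cite[Prop.~7.4 and the subsequent discussion]{Besser}, the class
$\ch_n^{\dR}$ has a unique lift to $H^{2n}_{\syn}(B_\bu,n)$. Let $c^{\syn}$ be a
cocycle representing it. The \emph{syntomic regulator} $\ch^{\syn}_{n,i}$ is
obtained by the recipe of \ref{nr:pairing} and \ref{dfn:rel}, with $S$, $M$,
$R\Gamma_{\rel}$ and $c^{\rel}$ replaced by $B_\bu P$, $R\Gamma_{\syn}(B_\bu,n)$,
$R\Gamma_{\syn}$ and $c^{\syn}$.
\end{dfn}

\subsection{The comparison}

\begin{thm}\label{thm:main}
Let $X\in\Sm_R$ and $i\geq1$, and let $\bar\xi\in K_i(X)$ be the image of
$\xi\in K_i^{\rel}(X)$. Then \eqref{eq:inclusion} maps $\ch^{\rel}_{n,i}(\xi)$ to
$\ch^{\syn}_{n,i}(\bar\xi)$.
\end{thm}

\begin{proof}
Both characters are defined by pullback to an affine torsor, and the maps
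$\xi\mapsto\bar\xi$ and \eqref{eq:inclusion} are natural. So we may assume that
$X$ is affine and that $\xi\in\pi_i(\diag S)$ for some $r$. Choose $g$, $h$ and
$z$ as in Lemma \ref{lem:matrices}.

Write $c^{\syn}=(\omega_m,u_m)_m$ with $u_m\in\Psi(\widehat B_m)$, and put
$\tau=\omega_1$, $u=u_1$. The two faces $B_1\to B_0$ coincide, so the cocycle
condition gives $d(\tau,u)=0$. In particular $du=\alpha\tau$.

The image of $z$ in $\Tot\Z B_\bu P$ is $h-*\in\Z B_1P_{i-1}$. Hence
\[
\ch^{\syn}_{n,i}(\bar\xi)=[(h^\sharp\tau,\ h^\sharp u)].
\]
Since $(\omega_m)_m$ represents $\ch_n^{\dR}$, Proposition \ref{prop:formula}
gives
\[
\ch^{\rel}_{n,i}(\xi)=[(h^\sharp\tau,\ -g^\sharp\alpha\tau)].
\]
In $\Tot R\Gamma_{\syn}(X^\bu,n)$ these two cocycles differ by
$(0,\,h^\sharp u+g^\sharp du)$. This is a coboundary by Lemma \ref{lem:stokes}
with $\cE=\Psi$.
\end{proof}

\subsection{Applications}

We recall how the statement on the Bloch-Kato exponential follows, as in
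\cite[\S5.4]{Tamme}. Let $k$ be finite and $X$ smooth and projective over $R$. By
GAGA, $\alpha$ induces the inclusion of $F^nH^*_{\dR}(X_K/K)$ in
$H^*_{\dR}(X_K/K)$. Therefore
\[
H^{2n-i}_{\rel}(X,n)\cong H^{2n-i-1}_{\dR}(X_K/K)/F^n .
\]
Put $V=H^{2n-i-1}_{\et}(X_{\overline K},\Q_p(n))$. For $i\geq 1$ let
$r_p\colon K_i(X)\to H^1(K,V)$ be the \'etale regulator, which is induced by the
\'etale Chern character through the Hochschild-Serre spectral sequence.

\begin{cor}[Tamme]\label{cor:BK}
For all $\xi\in K_i^{\rel}(X)$ one has
$r_p(\bar\xi)=\exp(\ch^{\rel}_{n,i}(\xi))$, where $\exp$ is the Bloch-Kato
exponential of $V$.
\end{cor}

\begin{proof}
Building on work of Nizio\l, Besser constructs a map
$H^{2n-i}_{\syn}(X,n)\to H^1(K,V)$ which takes $\ch^{\syn}_{n,i}$ to $r_p$ and
induces $\exp$ on $H^{2n-i-1}_{\dR}(X_K/K)/F^n$
\cite[Prop.~9.9, Cor.~9.10, Prop.~9.11]{Besser}. Apply this map to the equality
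of Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{CCM13}

\bibitem[Ber97]{Berthelot}
P.~Berthelot, \emph{Dualit\'e de Poincar\'e et formule de K\"unneth en
cohomologie rigide}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{325} (1997),
493--498.

\bibitem[Bes00]{Besser}
A.~Besser, \emph{Syntomic regulators and $p$-adic integration. I. Rigid syntomic
regulators}, Israel J. Math. \textbf{120} (2000), 291--334.

\bibitem[BG73]{BG}
K.~S. Brown and S.~M. Gersten, \emph{Algebraic $K$-theory as generalized sheaf
cohomology}, Algebraic $K$-theory I, Lecture Notes in Math. 341, Springer, 1973,
266--292.

\bibitem[Bun18]{Bunke}
U.~Bunke, \emph{A regulator for smooth manifolds and an index theorem}, J.
Noncommut. Geom. \textbf{12} (2018), 1293--1340; arXiv:1407.1379.

\bibitem[CCM13]{CCM}
B.~Chiarellotto, A.~Ciccioni, and N.~Mazzari, \emph{Cycle classes and the
syntomic regulator}, Algebra Number Theory \textbf{7} (2013), 533--566.

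\bibitem[Del71]{Deligne}
P.~Deligne, \emph{Th\'eorie de Hodge. II}, Publ. Math. IH\'ES \textbf{40} (1971),
5--57.

\bibitem[DM15]{DM}
F.~D\'eglise and N.~Mazzari, \emph{The rigid syntomic ring spectrum}, J. Inst.
Math. Jussieu \textbf{14} (2015), 753--799; arXiv:1211.5065.

\bibitem[DT26]{DT}
C.~Deninger and T.~H. Trieu, \emph{Entropy, Mahler measure, operator determinants
and Chern characters}, arXiv:2611.41042, 2026.

\bibitem[Ger73]{Gersten}
S.~M. Gersten, \emph{Higher $K$-theory of rings}, Algebraic $K$-theory I, Lecture
Notes in Math. 341, Springer, 1973, 3--42.

\bibitem[GK00]{GK}
E.~Gro{\ss}e-Kl\"onne, \emph{Rigid analytic spaces with overconvergent structure
sheaf}, J. Reine Angew. Math. \textbf{519} (2000), 73--95.

\bibitem[Gro94]{Gros}
M.~Gros, \emph{R\'egulateurs syntomiques et valeurs de fonctions $L$ $p$-adiques.
II}, Invent. Math. \textbf{115} (1994), 61--79.

\bibitem[HKS18]{HKS}
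P.~Hochs, J.~Kaad, and A.~Schemaitat, \emph{Algebraic $K$-theory and a
semi-finite Fuglede-Kadison determinant}, Ann. K-Theory \textbf{3} (2018),
193--206; arXiv:1608.07395.

\bibitem[HS84]{HS}
P.~de~la Harpe and G.~Skandalis, \emph{D\'eterminant associ\'e \`a une trace sur
une alg\`ebre de Banach}, Ann. Inst. Fourier \textbf{34} (1984), 241--260.

\bibitem[Kar87]{Kar87}
M.~Karoubi, \emph{Homologie cyclique et $K$-th\'eorie}, Ast\'erisque \textbf{149}
(1987).

\bibitem[KV71]{KV}
M.~Karoubi and O.~Villamayor, \emph{$K$-th\'eorie alg\'ebrique et $K$-th\'eorie
topologique. I}, Math. Scand. \textbf{28} (1971), 265--307.

\bibitem[May67]{May}
J.~P. May, \emph{Simplicial objects in algebraic topology}, Van Nostrand, 1967.

\bibitem[Mer72]{Mer}
D.~Meredith, \emph{Weak formal schemes}, Nagoya Math. J. \textbf{45} (1972),
1--38.

\bibitem[MW68]{MW}
P.~Monsky and G.~Washnitzer, \emph{Formal cohomology. I}, Ann. of Math. (2)
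\textbf{88} (1968), 181--217.

\bibitem[Tam12]{TammeBeil}
G.~Tamme, \emph{Karoubi's relative Chern character and Beilinson's regulator},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{45} (2012), 601--636.

\bibitem[Tam14]{Tamme}
G.~Tamme, \emph{Karoubi's relative Chern character, the rigid syntomic regulator,
and the Bloch-Kato exponential map}, Forum Math. Sigma \textbf{2} (2014), e20.
Section numbers refer to arXiv:1111.4109.

\bibitem[Wei89]{WeibelKH}
C.~Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. 83, Amer. Math.
Soc., 1989, 461--488.

\bibitem[Wei94]{Weibel}
C.~Weibel, \emph{An introduction to homological algebra}, Cambridge University
Press, 1994.

\end{thebibliography}

\end{document}
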